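# Strong stability for weighted Wulff inequalities in convex cones, with optimal dependence on the cone and the weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantitative form of the Cabré–Ros-Oton–Serra isoperimetric inequality for every convex cone, every admissible homogeneous weight and every positive surface tension. The deficit controls both the Fraenkel asymmetry and the oscillation of the boundary, with the sharp exponent. Up to a factor independent of the cone and the weight, we compute the best stability constant from one eigenvalue of an explicit covariance matrix. In ℝⁿ the result gives the sharp exponent in the strong Wulff inequality for all surface tensions, as predicted by Neumayer.

## 1. Introduction

### Setting

Let $n\ge2$, $\alpha\ge0$ and $D=n+\alpha$. Let $\Sigma\subseteq\mathbb R^n$ be a nonempty open convex cone, and let $L=\overline\Sigma\cap(-\overline\Sigma)$ be its space of lines. Let $w$ be continuous on $\overline\Sigma$, positive on $\Sigma$ and $\alpha$-homogeneous. Assume that $w^{1/\alpha}$ is concave if $\alpha>0$, and that $w$ is constant if $\alpha=0$. Put
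$$d\mu=w\,1_\Sigma\,dx,\qquad dp=w\,1_\Sigma\,d\mathcal H^{n-1}.$$

Let $W$ be an open convex set with $B_1\subseteq W\subseteq B_R$. We assume no smoothness or symmetry. Write $H$ for its support function, $\|x\|=\inf\{t>0:x\in tW\}$ for its gauge, and $K=W\cap\Sigma$. The isotropic case is $W=B_1$, $R=1$.

For $E\subseteq\Sigma$ of locally finite perimeter in $\Sigma$, with outer normal $\nu$, set
$$P(E)=\int_{\partial^*E}H(\nu)\,dp=\sup\Big\{\int_E\operatorname{div}(wX)\,dx:\ X\in C^1_c(\Sigma;W)\Big\}.$$
Call $E$ *admissible* if $0<\mu(E)<\infty$ and $P(E)<\infty$, and define $r_E$ by $\mu(r_EK)=\mu(E)$. Cabré, Ros-Oton and Serra [CRS] proved that
$$P(E)\ge P(r_EK)=D\,\mu(K)^{1/D}\mu(E)^{1-1/D}.\tag{1}$$
The deficit, the asymmetry and the oscillation index are defined by
$$\delta(E)=\frac{P(E)}{P(r_EK)}-1,\qquad A(E)=\inf_{z\in L}\frac{\mu(E\,\triangle\,(z+r_EK))}{\mu(E)},$$
$$\beta(E)^2=\inf_{z\in L}\frac{\Gamma(E,z)}{P(r_EK)},\qquad \Gamma(E,z)=\int_{\partial^*E}\Big(H(\nu)-\frac{(x-z)\cdot\nu}{\|x-z\|}\Big)dp .$$
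The last integrand is nonnegative. In the isotropic case it equals $\frac12\big|\nu-\frac{x-z}{|x-z|}\big|^2$. The quantities $\delta$, $A$, $\beta$ are unchanged if $E$ or $W$ is dilated, or if $w$ is multiplied by a constant.

### Best previous results

* **With weights.** Cinti, Glaudo, Pratelli, Ros-Oton and Serra [CGPRS] proved $A^2\le C(n,\alpha,\Sigma,w)\,\delta$ in the isotropic case. Their constant involves compactness arguments, and they observed that it cannot depend on $n,\alpha$ alone.
* **In cones, without weights.** In the isotropic case, Figalli and Indrei [FI] proved $A^2\le C(\Sigma)\delta$. Carazzato, Pascale and Pozzetta [CPP] proved the stronger bound $\beta^2\le C(\Sigma)\delta$ for piecewise $C^2$ cones. For norms, the equality cases are given in [DPV].
* **In ℝⁿ.** Figalli, Maggi and Pratelli [FMP] proved $A^2\le C(n)\delta$ for every $W$. Fusco and Julin [FJ] proved $\beta^2\le C(n)\delta$ for the ball. For general $W$, Neumayer [N] proved $\beta^{4n/(n+1)}\le C(n)\delta$ and predicted that the sharp exponent is $2$. That exponent was known for uniformly elliptic $C^2$ tensions [N] and for crystalline tensions ([N] for $n=2$, DeMason [DM] for $n\geq3$).

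### New results

Let $\langle\cdot\rangle$ and $\operatorname{Var}$ denote mean and variance for the probability measure on $\mathbb S^{n-1}\cap\Sigma$ proportional to $w(\theta)\,d\mathcal H^{n-1}(\theta)$. Define
$$\Lambda=\Lambda(\Sigma,w)=1-D\max_{\xi\in L^\perp,\ |\xi|=1}\operatorname{Var}(\xi\cdot\theta),$$
with $\Lambda=1$ if $\Sigma=\mathbb R^n$. This number does not depend on $W$.

**Theorem 1.** *We have $\Lambda>0$, and there is $C=C(n,\alpha,R)$ such that:*

*(a) Every admissible set $E$ satisfies*
$$A(E)^2+\beta(E)^2\le\frac C\Lambda\,\delta(E).$$

*(b) Some admissible set $E$ with $A(E)>0$ satisfies $A(E)^2\ge\dfrac1{C\Lambda}\,\delta(E)$.*

This improves the main theorem of [CGPRS] in three ways.

1. It determines how the best constant depends on the cone and the weight.
2. It controls the oscillation of the boundary. Already for $w=1$, this removes the regularity assumption from the oscillation bound of [CPP].
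3. It holds for every anisotropy $W$. In particular, equality holds in (1) only for the sets $z+rK$ with $z\in L$.

**Example.** Let $\Sigma=\{x_2>\epsilon|x_1|\}\subset\mathbb R^2$ and $w=x_2^\alpha$. The case $\alpha=1$ is the example of blow-up in [CGPRS]. The covariance matrix of $\theta$ is diagonal, and with $\cot a=\epsilon$,
$$1-D\operatorname{Var}(\theta_1)=\frac{2\sin a\,\cos^{\alpha+1}a}{\int_{-a}^a\cos^\alpha s\,ds}.$$
As $\epsilon\to0$, the quantity $1-D\operatorname{Var}(\theta_2)$ tends to the value of $\Lambda$ for the half-plane, which is positive. So the best constant in $A^2\le C\delta$ has exact order $\epsilon^{-1-\alpha}$.

**Corollary 2.** *Let $\Sigma=\mathbb R^n$ and $w=1$. For every convex, positively $1$-homogeneous $H$ that is positive on $\mathbb S^{n-1}$, we have $A^2+\beta^2\le C\delta$. Here $C$ depends only on $n$ and $\max_{\mathbb S^{n-1}}H/\min_{\mathbb S^{n-1}}H$. If $H$ is even, $C$ depends only on $n$. For $n=3$, no single constant works for all non-even $H$.*

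We do not optimize the dependence of the constants on $n$, $\alpha$ or $R$.

### Method

The first steps follow the scheme of [FMP], which was adapted to weights in [CGPRS]: remove a small part of $E$, map the rest onto $K$, and use Poincaré and trace inequalities to show that the map is close to a translation $x\mapsto x-y$. We use optimal transport, as in the weighted Sobolev inequalities of [BGK], and we keep the estimates at quadratic order.

The main new point is the way $y$ is located. Combining conservation of mass with the divergence theorem, we show that the second derivative $\partial_y^2\mu$ is $O(\delta)$ in a weak norm. The first derivative $\partial_y\mu$ is only known to be $O(\sqrt\delta)$, which is not enough for the optimal constant.

**Conventions.** Constants $C$, $c$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $n,\alpha,R$. We normalize $\mu(K)=1$, so that $R^{-D}\le\mu(B_1)\le1$. Matrices carry the operator norm. We put
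$$\Phi(t)=\min\{t,t^2\},$$
and note that $\Phi(s+t)\lesssim\Phi(s)+\Phi(t)$.

## 2. Preliminaries

The gauge is $1$-Lipschitz, and $|\nu|\le H(\nu)\le R|\nu|$. The function $w1_\Sigma$ is log-concave and is locally Lipschitz in $\Sigma$. A positive concave function on $[0,\infty)$ is nondecreasing, so
$$w(x+a)\ge w(x)\qquad(x\in\Sigma,\ a\in\overline\Sigma).\tag{2}$$
In particular $\mu$ and $P$ are invariant under translations in $L$. Write $\operatorname{div}_\mu X=\operatorname{div}X+X\cdot\nabla\log w$. By polar coordinates, every compactly supported Lipschitz $\zeta$ satisfies
$$\int(D\zeta+x\cdot\nabla\zeta)\,d\mu=0.\tag{3}$$

**Lemma 3.** *Let $E$ be admissible.*

*(a) Let $X\in C^1(\mathbb R^n;\overline\Sigma)$ be bounded with $\operatorname{div}X\ge0$, and let $\zeta\ge0$ be bounded and Lipschitz. Then*
$$\int_E(\zeta\operatorname{div}_\mu X+X\cdot\nabla\zeta)\,d\mu\le\int_{\partial^*E}\zeta\,X\cdot\nu\,dp.$$

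*(b) Let $X=\phi(r)x$, where $r=\|x\|$, $\phi$ is locally Lipschitz on $(0,\infty)$, and $|X|/(1+|x|)$ is bounded. If both integrands below are integrable, then*
$$\int_E(D\phi(r)+r\phi'(r))\,d\mu=\int_{\partial^*E}X\cdot\nu\,dp.$$

*(c) If $U\subseteq\Sigma$ is bounded, open and convex, then*
$$\min\{\mu(U\cap E),\mu(U\setminus E)\}\le2^D\operatorname{diam}(U)\,p(\partial^*E\cap U).$$

*(d) If $f=w1_E$ and $a\in\overline\Sigma$, then $\|f(\cdot+a)-f\|_{L^1(dx)}\le2|a|P(E)$.*

*Proof.* Let $a_j(x)=\min\{1,(j\operatorname{dist}(x,\Sigma^c)-1)_+\}$, with $a_j=1$ if $\Sigma=\mathbb R^n$. Let $b(x)=\min\{1,(2-|x|)_+\}$.

(a) Apply the Gauss–Green formula to $a_j(x)b(x/j)\zeta wX$, which is Lipschitz with compact support in $\Sigma$. Since $X\in\overline\Sigma$, we have $X\cdot\nabla a_j\ge0$, and (2) gives $\operatorname{div}_\mu X\ge0$. Drop the term containing $\nabla a_j$ and let $j\to\infty$, using Fatou's lemma.

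(b) Here $\operatorname{div}_\mu X=D\phi+r\phi'$. Use the cutoff $a_j(x/|x|)\,b(x/j)\,(1-b(jx))$. The gradient of the first factor is orthogonal to $X$. The other two factors produce errors bounded by multiples of $\mu(E\setminus B_j)$ and $j^{1-D}$, which tend to zero.

(c) We use the standard segment argument. If $z=(1-t)x+tx'$ with $x,x'\in\Sigma$ and $\frac12\le t\le 1$, then $w(z)\ge t^\alpha w(x')$. So $d\mu(x')\le2^Dd\mu(z)$ for fixed $x$. For $t\le\frac12$, exchange the roles of $x$ and $x'$. Integrating along segments, we get for smooth $v$ and convex $U'\Subset U$
$$\iint_{U'\times U'}|v(x)-v(x')|\,d\mu\,d\mu\le2^D\operatorname{diam}(U)\,\mu(U)\int_{U'}|\nabla v|\,d\mu.$$
Apply this to mollifications of $1_E$, and then let $U'\uparrow U$.

(d) By (2),
$$\|f(\cdot+a)-f\|_{L^1}=2\int(f(x)-f(x+a))_+dx\le2\int|1_E(x+a)-1_E(x)|\,d\mu.$$
For smooth $v$ and compact $Z\subset\Sigma$, (2) also gives
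$$\int_Z|v(x+a)-v(x)|\,d\mu\le|a|\int_{Z+[0,1]a}|\nabla v|\,d\mu.$$
Apply this to mollifications of $1_E$, and let $Z\uparrow\Sigma$. ∎

The following computation is that of [FJ] and [N]. By Lemma 3(b), for $z\in L$,
$$\Gamma(E,z)=P(E)-(D-1)\int_E\frac{d\mu}{\|x-z\|}.\tag{4}$$
Suppose that $\mu(E)=1$. Since $P(E)\ge D=(D-1)\int_K\|x\|^{-1}d\mu$, we get
$$\Gamma(E,z)\ge(D-1)\int_{(E-z)\triangle K}\Big|1-\frac1{\|x\|}\Big|\,d\mu\gtrsim\mu\big((E-z)\triangle K\big)^2.\tag{5}$$
For the last step, note that for $t\le\frac12$ the integrand is smaller than $t$ only on a set of measure at most $Ct$, and take $t=c\,\mu((E-z)\triangle K)$. Thus every admissible $E$ satisfies
$$A(E)^2\lesssim\beta(E)^2\le1+\delta(E).\tag{6}$$

An invertible linear change of variables, applied to $\Sigma$, $w$, $W$ and $E$ together, multiplies $\mu$ and $P$ by the same constant. It therefore preserves $\delta$ and $A$, and by (4) it also preserves $\beta$.

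## 3. The main estimate

**Proposition 4.** *There is $c>0$ with the following property. If $0<\varepsilon\le c$ and $\delta(E)\le\varepsilon$, then there is $y\in L^\perp$ such that*
$$\beta(E)^2\lesssim\varepsilon+|y|^2.\tag{7}$$
*Moreover, let $\eta$ be compactly supported and $1$-Lipschitz, with $|\eta|\le1$, and suppose that $\eta=0$ on $(\Sigma\cup(\Sigma-y))\setminus\frac12W$. Then the $C^1$ function $g(s)=\int\eta(x-sy)\,d\mu(x)$ satisfies*
$$|g(1)-g(0)|\lesssim\sqrt\varepsilon.\tag{8}$$
*It also satisfies*
$$|g(1)-g(0)-g'(1)|\lesssim\varepsilon\tag{9}$$
*in each of the following cases:*

*(I) $\eta\in C^2$ and $|\nabla^2\eta|\le1$;*

*(II) $\eta$ is a difference of two convex $1$-Lipschitz functions, and $B_1\subseteq\overline K-\overline K$.*

Case (II) is used only in Section 5.

*Proof.* We may assume $\mu(E)=1$.

**Step 1: a good subset.** Let $\gamma=2^{1/(2D)}D$, and let $G_0$ minimize $P(G)-\gamma\mu(G)$ among all $G\subseteq E$. A minimizer exists by local compactness in $\Sigma$, lower semicontinuity of $P$ and dominated convergence. Put $m=\mu(G_0)$. By (1) and comparison with $E$,
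$$Dm\le P(G_0)\le P(E)-\gamma(1-m)\le D(1+\varepsilon)-\gamma(1-m).$$
Hence $1-m\lesssim\varepsilon$ and $0\le P(E)-P(G_0)\lesssim\varepsilon$.

Let $v\in C^\infty(\mathbb R^n)$ and $F_s=G_0\cap\{v>s\}$. Write $G_0^{(1)}$ for the set of density points of $G_0$. For almost every $s$, the formulas for the reduced boundary of an intersection [M, Theorem 16.3] give
$$p(\partial^*G_0\cap\{v>s\})\le P(F_s),\qquad P(F_s)+P(G_0\setminus F_s)\le P(G_0)+2R\,p(G_0^{(1)}\cap\{v=s\}).$$
By minimality, $P(G_0)-P(G_0\setminus F_s)\le\gamma\mu(F_s)$. If $\mu(F_s)\le m/2$, then (1) gives $\gamma\mu(F_s)\le2^{-1/(2D)}P(F_s)$. In that case $P(F_s)\lesssim p(G_0^{(1)}\cap\{v=s\})$.

Now let $G=m^{-1/D}G_0$. Using (4) and $G_0\subseteq E$, we have
$$\mu(G)=1,\qquad P(G)\le D+C\varepsilon,\qquad\beta(E)^2\le\beta(G)^2+C\varepsilon.\tag{10}$$
By scaling, for every smooth $v$ and almost every $s$ with $\mu(G\cap\{v>s\})\le\frac12$,
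$$\mu(G\cap\{v>s\})+p(\partial^*G\cap\{v>s\})\lesssim P(G\cap\{v>s\})\lesssim p(G^{(1)}\cap\{v=s\}).\tag{11}$$

**Step 2: a smooth map.** By the Brenier–McCann theorem [Mc1], there is a convex function $\varphi$ such that $T=\nabla\varphi$ pushes $\mu|_G$ forward to $\mu|_K$. Since $K$ is bounded and convex, we may take $\varphi$ finite on $\mathbb R^n$ with $T\in\overline K$ almost everywhere. Let $M\ge0$ be the density of the absolutely continuous part of $\nabla^2\varphi$, with eigenvalues $\lambda_i$. By [Mc2], $w=w(T)\det M$ almost everywhere in $G$.

Log-concavity and the identity $x\cdot\nabla\log w=\alpha$ give
$$T\cdot\nabla\log w\ge\alpha+\log\frac{w(T)}w=\alpha-\log\det M.$$
Therefore, almost everywhere in $G$,
$$\operatorname{tr}M+T\cdot\nabla\log w-D\ge\sum_i(\lambda_i-1-\log\lambda_i)\ge\tfrac14\Phi(|M-\mathrm{Id}|).$$

The standard mollifications $T_j$ of $T$ take values in $\overline K$ and have symmetric gradients $\nabla T_j\ge0$. Also $T_j\to T$ and $\nabla T_j\to M$ almost everywhere. Hence the functions
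$$q_j=\big(D+\tfrac14\Phi(|\nabla T_j-\mathrm{Id}|)-\operatorname{div}_\mu T_j\big)_+$$
tend to zero almost everywhere in $G$. They are bounded by $D+1$, because $\operatorname{div}_\mu T_j\ge\operatorname{tr}\nabla T_j$. Taking $S=T_j$ and $q=q_j$ for large $j$, we obtain
$$\operatorname{div}_\mu S\ge D+\tfrac14\Phi(|\nabla S-\mathrm{Id}|)-q,\qquad\int_G(q+|S-T|)\,d\mu\le\varepsilon.\tag{12}$$
We have $H(\nu)-S\cdot\nu\ge(1-\|S\|)H(\nu)\ge1-\|S\|\ge0$. So Lemma 3(a) with $\zeta=1$, together with (10), gives
$$\int_G\Phi(|\nabla S-\mathrm{Id}|)\,d\mu+\int_{\partial^*G}(1-\|S\|)\,dp\lesssim\varepsilon.\tag{13}$$

**Step 3: the map is close to a translation.** Choose $y\in\mathbb R^n$ so that each component of
$$u(x)=S(x)-(x-y)$$
has median zero with respect to $\mu|_G$. Translating $G$ along $L$, together with the maps $S$ and $T$, we may assume $y\in L^\perp$.

Let $v$ be one of the functions $\pm u_i$. Put $\omega(s)=\min\{s,1\}$ and
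$$N_v=\int_0^\infty\omega(s)\,P(G\cap\{v>s\})\,ds.$$
Since $\Phi(t)\le2\int_0^t\omega$, the first inequality in (11) gives
$$\int_G\Phi(v_+)\,d\mu+\int_{\partial^*G}\Phi(v_+)\,dp\lesssim N_v.$$
For $0<\tau\le1$ and $s,t\geq 0$ we have $\omega(s)t\le\tau\omega(s)^2+\tau^{-1}\Phi(t)$. So the second inequality in (11), the coarea formula and (13) give
$$N_v\lesssim\int_G\omega(v_+)|\nabla v|\,d\mu\lesssim\tau\int_G\omega(v_+)^2d\mu+\frac\varepsilon\tau.$$
In particular $N_v<\infty$. As $\omega^2\le\Phi$, the first term on the right can be absorbed when $\tau$ is small. Thus
$$N_{\pm u_i}\lesssim\varepsilon,\qquad\int_G\Phi(|u|)\,d\mu+\int_{\partial^*G}\Phi(|u|)\,dp\lesssim\varepsilon,\qquad\int_G|u|\,d\mu\lesssim\sqrt\varepsilon.\tag{14}$$
Since $\big|\|x-y\|-1\big|\le|u|+1-\|S\|$, it follows that
$$\int_{\partial^*G}\Phi\big(\big|\|x-y\|-1\big|\big)\,dp\lesssim\varepsilon.\tag{15}$$

Let $U=(y+\frac12W)\cap\Sigma$. By (15), $p(\partial^*G\cap U)\lesssim\varepsilon$. The set $G\cap\{\|T\|<\frac14\}$ has measure $4^{-D}$, and $\|x-y\|\le\|T\|+|S-T|+|u|$. So (12) and (14) give $\mu(G\cap U)\ge4^{-D}-C\varepsilon$. For small $\varepsilon$, Lemma 3(c) now yields
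$$p(\partial^*G\cap U)+\mu(U\setminus G)\lesssim\varepsilon.\tag{16}$$

**Step 4: proof of (7).** By (6), we may assume $|y|<\frac14$. Then $\frac14K\subseteq U$. Let $r=\|x\|$ and
$$X=\phi(r)x,\qquad\phi(r)=\frac{D-1}D+\frac1D\max\{r,\tfrac14\}^{-D}.$$
Then $D\phi+r\phi'=D-1+4^D1_{\{r<1/4\}}$, and $X$ is integrable on $\partial^*G$ by (15). Lemma 3(b) and (16) give
$$\int_{\partial^*G}X\cdot\nu\,dp=D-1+4^D\mu(G\cap\tfrac14K)\ge D-C\varepsilon.$$
The function $r\phi(r)-1$ vanishes at $r=1$ together with its derivative. It is bounded near $0$ and grows linearly at infinity. Hence $|X-x/r|\lesssim\Phi(|r-1|)$. By (10) and (15),
$$\Gamma(G,0)\le P(G)-D+C\varepsilon+C\int_{\partial^*G}\Phi(|r-1|)\,dp\lesssim\varepsilon+|y|^2.$$
Together with (10), this proves (7).

**Step 5: proof of (8), and of (9) in case (I).** Let $\zeta(x)=\eta(x-y)$. This function vanishes on $\Sigma\setminus U$, and $\eta$ vanishes on $\Sigma\setminus K$. The transport property gives $g(0)=\int_G\eta(T)\,d\mu$. Hence, by (12) and (16),
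$$g(0)=\int_G\zeta(x+u)\,d\mu+O(\varepsilon),\qquad g(1)=\int_G\zeta\,d\mu+O(\varepsilon).\tag{17}$$
Now (8) follows from (14).

Apply Lemma 3(a) to $S$ and the two functions $1\pm\zeta$. By (12), (10) and (16),
$$\int_G\big((1\pm\zeta)(D-q)\pm S\cdot\nabla\zeta\big)d\mu\le\int_{\partial^*G}(1\pm\zeta)H(\nu)\,dp\le D+C\varepsilon.$$
Thus $\int_G(D\zeta+S\cdot\nabla\zeta)\,d\mu=O(\varepsilon)$. Substitute $S=x-y+u$. Since $|x-y|\le R$ on $U$, we can use (16) and then (3) to get
$$\int_Gu\cdot\nabla\zeta\,d\mu=-\int\big(D\zeta+(x-y)\cdot\nabla\zeta\big)d\mu+O(\varepsilon)=\int y\cdot\nabla\zeta\,d\mu+O(\varepsilon).$$
The last integral is $-g'(1)$. Combining this with (17),
$$g(1)-g(0)-g'(1)=-\int_G\big[\zeta(x+u)-\zeta(x)-u\cdot\nabla\zeta(x)\big]d\mu+O(\varepsilon).\tag{18}$$
In case (I) the bracket is $O(\Phi(|u|))$, so (9) follows from (14).

**Step 6: proof of (9) in case (II).** It suffices to bound the integral in (18) with $\zeta$ replaced by a convex $1$-Lipschitz function $\psi$. Put
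$$\Delta_h\psi(x)=\psi(x+h)+\psi(x-h)-2\psi(x).$$
As a function of $h$, this is nonnegative, even and convex. So for almost every $x$,
$$0\le\psi(x+u)-\psi(x)-u\cdot\nabla\psi(x)\le\Delta_u\psi(x)\le\frac1n\sum_i\Delta_{nu_ie_i}\psi(x).$$

By hypothesis, every $h\in\mathbb R^n$ is a difference of two vectors of $\overline\Sigma$ of length at most $R|h|$. For admissible $F$ and $f=w1_F$, Lemma 3(d) therefore gives
$$\int_F\Delta_h\psi\,d\mu=\int\big(f(x)-f(x+h)\big)\big(\psi(x+h)-\psi(x)\big)dx\lesssim|h|^2P(F).\tag{19}$$

Where $|u_i|>1$ we have $\Delta_{nu_ie_i}\psi\le2n\Phi(|u|)$, so this region contributes $O(\varepsilon)$. Where $0<|u_i|\le1$ we have
$$\Delta_{nu_ie_i}\psi\le\frac1{\log2}\int_{|u_i|/2}^{|u_i|}\Delta_{2nse_i}\psi\,\frac{ds}s.$$
By Fubini's theorem, (19) and (14), this second region contributes at most
$$C\sum_\pm\int_0^1\Big(\int_{G\cap\{\pm u_i>s\}}\Delta_{2nse_i}\psi\,d\mu\Big)\frac{ds}s\lesssim\sum_\pm N_{\pm u_i}\lesssim\varepsilon.\qquad∎$$

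## 4. Locating the centre

Put $J=\lceil D\rceil+2$ and $c_1=1/(8J)$. In this section we decrease the constant $c$ of Proposition 4 if necessary.

**Lemma 5.** *Let $y$ be given by Proposition 4. Let $\xi=sy$, with $s\in[0,1]$ chosen so that $|\xi|=\min\{|y|,c_1\}$. Then every $\eta\in C^3_c(B_{1/8})$ satisfies*
$$\Big|\int\partial_\xi\eta\,d\mu\Big|\lesssim\sqrt\varepsilon\,\|\eta\|_{C^3},\qquad\Big|\int\partial_\xi^2\eta\,d\mu\Big|\lesssim\varepsilon\,\|\eta\|_{C^3}.$$

*Proof.* **Step 1: shortening $y$.** We claim that for every $\eta\in C_c^2(B_{1/4})$ and $s\in[0,1]$, the associated function $g$ satisfies
$$|sg'(s)|\lesssim\sqrt\varepsilon\,\|\eta\|_{C^2},\qquad|g(s)-g(0)-sg'(s)|\lesssim\varepsilon\,\|\eta\|_{C^2}.\tag{20}$$

Let $\eta_0=(\frac19-|x|^2)_+^3$. Its logarithm is uniformly concave in $B_{1/3}$. So if $\|\eta\|_{C^2}\le c(n)$, the function $\eta_0+\eta$ is log-concave and is at least $\eta_0/2$. By linearity, it suffices to prove (20) for test functions of this form, which include $\eta_0$ itself.

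For such a function, $g(0)$ is comparable to $1$, and so is $g(1)$ by (8). By Prékopa's theorem, marginals of log-concave functions are log-concave. Hence $k=\log(g/g(0))$ is concave on $[0,1]$. By (8) and (9),
$$k(1)=O(\sqrt\varepsilon),\qquad k'(1)=1-e^{-k(1)}+O(\varepsilon)=k(1)+O(\varepsilon).$$
Concavity gives
$$0\le k(s)-sk'(s)\le k(1)-k'(1)\lesssim\varepsilon,\qquad sk(1)\le k(s)\le k(1)-(1-s)k'(1).$$
So $k(s)$ and $sk'(s)$ are $O(\sqrt\varepsilon)$. Now (20) follows from the identities $sg'=g\,sk'$ and
$$g(s)-g(0)-sg'(s)=g(s)\big(1-e^{-k(s)}-sk'(s)\big).$$

**Step 2: from differences to derivatives.** Write $\Theta(\eta)=\int\partial_\xi^2\eta\,d\mu$. For $\eta\in C_c^2(B_{1/4-c_1})$, apply (20) to $\eta(\cdot+\xi)$. The first bound in (20) gives the first assertion of the lemma. By Taylor's formula, the second bound gives
$$\Big|\Theta\Big(\int_0^1(1-t)\,\eta(\cdot+t\xi)\,dt\Big)\Big|\lesssim\varepsilon\|\eta\|_{C^2}.$$
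Integration by parts in $t$ shows that
$$\int_0^1(1-t)(\eta-\partial_\xi\eta)(\cdot+t\xi)\,dt=\eta-\mathcal M\eta,\qquad\text{where}\quad\mathcal M\eta=\int_0^1t\,\eta(\cdot+t\xi)\,dt.$$
Therefore
$$|\Theta(\eta)-\Theta(\mathcal M\eta)|\lesssim\varepsilon\|\eta\|_{C^3}\qquad\text{for }\eta\in C_c^3(B_{1/4-c_1}).\tag{21}$$
The operator $\mathcal M$ has norm at most $\frac12$ on $C^3$, and it enlarges supports by at most $c_1$.

Let $N(r)<\infty$ be the norm of $\Theta$ on $C_c^3(B_r)$. Applying (21) to $\eta,\mathcal M\eta,\dots,\mathcal M^{J-1}\eta$ gives
$$N(\tfrac18)\le C\varepsilon+2^{-J}N(\tfrac14).$$
By homogeneity, $\Theta(\eta)=2^{D-2}\Theta(\eta(2\,\cdot))$, so $N(\frac14)\le2^{D+1}N(\frac18)$. Since $J\ge D+2$, we conclude that $N(\frac18)\lesssim\varepsilon$. ∎

Apply Lemma 5 to $\eta=\chi(|x|)$, where $\chi$ is a fixed smooth nonincreasing function, equal to $1$ near $0$ and supported in $[0,\frac18)$. In polar coordinates,
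$$\int\partial_\xi\eta\,d\mu=-b_1\langle\xi\cdot\theta\rangle,\qquad\int\partial_\xi^2\eta\,d\mu=-b_2\big(|\xi|^2-D\langle(\xi\cdot\theta)^2\rangle\big).$$
Here $b_j=D\mu(B_1)\int_0^\infty|\chi'|r^{D-j}dr$ is comparable to $1$. As $\xi\in L^\perp$, we obtain
$$\Lambda|\xi|^2\le|\xi|^2-D\langle(\xi\cdot\theta)^2\rangle+D\langle\xi\cdot\theta\rangle^2\lesssim\varepsilon.$$

We do not yet know that $\Lambda>0$, so we also record a qualitative bound. Consider the seminorm
$$[h]=\sup\Big\{\Big|\int\partial_h\eta\,d\mu\Big|:\ \eta\in C_c^3(B_{1/8}),\ \|\eta\|_{C^3}\le1\Big\}.$$
If $[h]=0$, then $\partial_h\mu=0$ on $\mathbb R^n$ by homogeneity. The support $\overline\Sigma$ of $\mu$ is then invariant under $\mathbb Rh$, so $h\in L$. Hence there is $\Lambda_*\in(0,1]$, depending on $\Sigma$ and $\mu$, with $[h]^2\ge\Lambda_*|h|^2$ on $L^\perp$. Lemma 5 gives $\Lambda_*|\xi|^2\lesssim\varepsilon$.

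With $\Lambda'=\max\{\Lambda,\Lambda_*\}\in(0,1]$, we have shown that
$$\min\{|y|,1\}^2\lesssim\varepsilon/\Lambda'.\tag{22}$$
If $\delta(E)<c$, combine (6), (7) and (22), and let $\varepsilon\downarrow\delta(E)$. If $\delta(E)\ge c$, use (6) alone. In both cases,
$$A(E)^2+\beta(E)^2\lesssim\delta(E)/\Lambda'.\tag{23}$$

## 5. Optimality, and the proof of Theorem 1

Let $\kappa=\inf\{\delta(E)/A(E)^2:A(E)>0\}$. We shall prove
$$\kappa\lesssim\max\{\Lambda,0\}.\tag{24}$$
This implies Theorem 1. Indeed, (23) gives $\kappa>0$, so $\Lambda>0$ by (24). Then (23) gives part (a), and (24) gives part (b).

We bound asymmetries from below as follows. Let $\ell$ be a linear function that vanishes on $L$. Since $\ell$ and $\mu$ are invariant under $L$,
$$\Big|\int_F\ell\,d\mu-\int_{r_FK}\ell\,d\mu\Big|\le\mu(F)\,A(F)\sup_{F\cup r_FK}|\ell|.\tag{25}$$

**Step 1: $\kappa\lesssim1$.** The set $E=2^{1/D}K\setminus K$ has $\mu(E)=1$ and $\delta(E)\lesssim1$. Let $z\in L$.

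If $\|z\|\le\frac34$, then $z+\frac14K\subseteq(z+K)\setminus E$. Otherwise, put $z'=z+\frac34z/\|z\|\in L$. The set $z'+\frac1{20R}K$ lies in $z+K$, and its points have gauge greater than $\frac32-\frac1{20}>2^{1/D}$. So it is disjoint from $E$.

Hence $A(E)\ge(20R)^{-D}$ and $\kappa\lesssim1$.

It remains to treat the case $\Lambda<c_0$, where $c_0=c_0(n,\alpha,R)\le\frac12$ is small. Fix any $\lambda$ with $\max\{\Lambda,0\}<\lambda<c_0$. It suffices to prove $\kappa\lesssim\lambda$. Below, $t>0$ is a parameter whose smallness may depend on all the data.

**Step 2: an isotropic competitor.** Let $K_0=B_1\cap\Sigma$. In this step and the next we normalize $\mu(K_0)=1$, and subscripts on $P$, $\delta$, $A$ indicate the Wulff shape being used.

Take a unit vector $\xi\in L^\perp$ with $D\operatorname{Var}(\xi\cdot\theta)=1-\Lambda$. Put $\phi=\xi\cdot\theta-\langle\xi\cdot\theta\rangle$ and $r_t=1+t\phi$, and let
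$$E_t=\{s\theta:\ \theta\in\mathbb S^{n-1}\cap\Sigma,\ 0<s<r_t(\theta)\}.$$
With $\nabla$ denoting the spherical gradient,
$$\mu(E_t)=\langle r_t^D\rangle=1+O(t^2),\qquad P_{B_1}(E_t)=D\Big\langle r_t^{D-2}\sqrt{r_t^2+|\nabla r_t|^2}\Big\rangle.$$
Since $|\nabla\phi|^2=1-(\xi\cdot\theta)^2$, expanding gives
$$\delta_{B_1}(E_t)=\frac{t^2}2\big\langle|\nabla\phi|^2-(D-1)\phi^2\big\rangle+O(t^3)=\frac{t^2}2\big(\Lambda-\langle\xi\cdot\theta\rangle^2\big)+O(t^3).$$
Also,
$$\int_{E_t}\xi\cdot x\,d\mu=\frac D{D+1}\langle r_t^{D+1}\,\xi\cdot\theta\rangle=\int_{K_0}\xi\cdot x\,d\mu+(1-\Lambda)t+O(t^2).$$
Using (25), we get for small $t$
$$\delta_{B_1}(E_t)\le\lambda t^2,\qquad A_{B_1}(E_t)\gtrsim t.\tag{26}$$
This proves (24) in the isotropic case. The remaining steps transfer (26) to a general $W$.

**Step 3: a change of coordinates.** Let $W_0$ be the interior of $\operatorname{conv}(\overline K_0\cup-\overline K_0)$. Then $K_0\subseteq W_0\subseteq B_1$, so $W_0\cap\Sigma=K_0$. Consequently $\delta_{W_0}\le\delta_{B_1}$ and $A_{W_0}=A_{B_1}$, and (26) holds for $W_0$. We also have $W_0\subseteq\overline K_0-\overline K_0$, $W_0\subseteq W$ and $K_0\subseteq K\subseteq RK_0$.

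The set $W_0$ is symmetric. By John's theorem, there is a linear change of variables after which $B_1\subseteq W_0\subseteq B_{\sqrt n}$. We use these coordinates from now on; this does not change $\kappa$. With $R'=R\sqrt n$, we have
$$B_1\subseteq\overline K_0-\overline K_0,\qquad B_1\subseteq W,\qquad K\subseteq B_{R'}.$$
The inclusion $W\subseteq B_R$ may now fail, and we will not use it.

Apply Proposition 4 to the Wulff shape $W_0$ and the set $E_t$, with $\varepsilon=\lambda t^2$. Case (II) is available. Let $y\in L^\perp$ be the resulting vector. By (26), (6) and (7), $t^2\lesssim\lambda t^2+|y|^2$. So if $c_0$ is small,
$$y\ne0,\qquad\varepsilon\lesssim\lambda|y|^2.\tag{27}$$
By (22), applied in the new coordinates, $y\to0$ as $t\to0$.

**Step 4: translates of $W$ have small deficit.** Return to the normalization $\mu(K)=1$. This multiplies $\mu$ by a factor at most $1$, so (8) and (9) remain valid. As before, $\|\cdot\|$ is the gauge of $W$, and it is still $1$-Lipschitz.

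Put $a=1/(16R')$, and take $t$ so small that $|y|\le a/2$. If $\|x\|\le4a$ and $x\in\Sigma\cup(\Sigma-y)$, then
$$|x|\le|y|+R'(4a+|y|)<\tfrac12.\tag{28}$$
So every function supported in $4a\overline W$ satisfies the vanishing condition of Proposition 4 for $W_0$.

For $a\le r\le4a$, define
$$F_r=(y+rW)\cap\Sigma,\qquad V(r)=\mu(F_r),\qquad\rho(r)=V(r)^{1/D}.$$
Since $(r-|y|)K\subseteq F_r\subseteq(r+|y|)K$, we have $|\rho(r)-r|\le a/2$. As $H(\nabla\|x\|)=1$ almost everywhere, the coarea formula shows that $V$ is absolutely continuous with $V'(r)=P(F_r)$. Hence
$$\rho'(r)=1+\delta(F_r)\quad\text{for almost every }r,$$
and $\rho(r)-r$ is nondecreasing.

Apply (8) to $\eta=\int_a^{4a}\operatorname{sign}(V(r)-r^D)\,1_{rW}\,dr$. This gives $\int_a^{4a}|V(r)-r^D|\,dr\lesssim\sqrt\varepsilon$. By the monotonicity of $\rho(r)-r$,
$$|\rho(r)-r|\lesssim\sqrt\varepsilon\qquad(2a\le r\le3a).\tag{29}$$

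Next take
$$\eta_1=\int_{2a}^{3a}1_{rW}\,dr=a+(\|x\|-3a)_+-(\|x\|-2a)_+,$$
which falls under case (II). With $\zeta=\eta_1(\cdot-y)$, identity (3) gives
$$g'(1)=\int\big(D\zeta+(x-y)\cdot\nabla\zeta\big)d\mu=\int_{2a}^{3a}(DV-rV')\,dr.$$
Therefore
$$g(1)-g(0)-g'(1)=\int_{2a}^{3a}\Big(Dr\rho^{D-1}\delta(F_r)-\big[r^D-\rho^D-D\rho^{D-1}(r-\rho)\big]\Big)dr.$$
The square bracket is $O(\varepsilon)$ by (29). So (9) yields
$$\int_{2a}^{3a}\delta(F_r)\,dr\lesssim\varepsilon.\tag{30}$$

**Step 5: these translates have large asymmetry.** Let $\ell(x)=x\cdot y/|y|$, which vanishes on $L$. Let $\tilde\ell$ be its truncation to $[-1,1]$, and apply (8) to $\frac12\tilde\ell\eta_1$. By (28), the truncation affects neither $g(0)$ nor $g(1)$. Hence
$$\int_{2a}^{3a}\Big(\int_{F_r}(\ell-|y|)\,d\mu-\int_{rK}\ell\,d\mu\Big)dr=O(\sqrt\varepsilon).$$
By (29), replacing $rK$ with $\rho(r)K$ costs another $O(\sqrt\varepsilon)$. Then (25) gives
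$$|y|\lesssim\int_{2a}^{3a}A(F_r)\,dr+\sqrt\varepsilon.$$
By (27), the last term can be absorbed if $c_0$ is small. The Cauchy–Schwarz inequality, (30) and (27) now give
$$\kappa|y|^2\lesssim\kappa\int_{2a}^{3a}A(F_r)^2dr\le\int_{2a}^{3a}\delta(F_r)\,dr\lesssim\lambda|y|^2.$$
Since $y\neq0$, we get $\kappa\lesssim\lambda$. This proves (24), and with it Theorem 1. ∎

## 6. Proof of Corollary 2

After dilating $W$, the first assertion is Theorem 1(a) with $\Lambda=1$. If $H$ is even, John's theorem and linear invariance allow us to take $R=\sqrt n$. This gives the second assertion.

For the last assertion, let $n=3$ and suppose that $\beta^2\le C\delta$ holds with one constant for all $H$. Take $W=B_1+b$ with $|b|<1$. Then $H(\nu)=|\nu|+b\cdot\nu$, so $P$ is the Euclidean perimeter.

Let $\phi\in C^\infty(\mathbb S^2)$ have mean zero. Put $r_t=(1+3t\phi)^{1/3}$ and $E_t=b+\{s\theta:0\le s<r_t(\theta)\}$. Then $|E_t|=|W|$, and by Jensen's inequality,
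$$P(E_t)\le\int_{\mathbb S^2}\Big(r_t^2+\frac12|\nabla r_t|^2\Big)\le4\pi+\frac{t^2}2\int_{\mathbb S^2}|\nabla\phi|^2+o(t^2).$$
So $\beta(E_t)=O(t)$. By (5), the points $z$ that nearly minimize $\Gamma(E_t,z)$ are $O(t)$ as well.

For fixed $b$ we have $\|b+(1+s)\theta\|=1+s/(1+b\cdot\theta)+O(s^2)$. Insert this in the first inequality of (5), whose constant does not depend on $b$. Divide by $t^2$ and let $t\to0$ along a subsequence on which $z/t$ converges. We obtain a linear function $\ell$ such that
$$\int_{\mathbb S^2}\frac{(\phi-\ell)^2}{1+b\cdot\theta}\le C'\int_{\mathbb S^2}|\nabla\phi|^2,$$
with $C'$ independent of $b$ and $\phi$.

The functions $\ell$ stay bounded as $b\to e_3$. By Fatou's lemma, the same inequality therefore holds with $b=e_3$ for some linear $\ell$. Since $(1+\theta_3)^{-1}$ is not integrable near $-e_3$, this forces $\ell(-e_3)=\phi(-e_3)$. Hence
$$|\phi(-e_3)|\le C''\|\ell\|_{L^2(\mathbb S^2)}\le C'''\|\phi\|_{H^1(\mathbb S^2)}$$
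for all smooth $\phi$ of mean zero. This is false, because point evaluation is unbounded on $H^1(\mathbb S^2)$. ∎

## References

[BGK] Z. Balogh, C. Gutiérrez, A. Kristály, *Sobolev inequalities with jointly concave weights on convex cones*, Proc. London Math. Soc. 122 (2021).

[CGPRS] E. Cinti, F. Glaudo, A. Pratelli, X. Ros-Oton, J. Serra, *Sharp quantitative stability for isoperimetric inequalities with homogeneous weights*, Trans. Amer. Math. Soc. 375 (2022); arXiv:2006.13867.

[CPP] D. Carazzato, G. Pascale, M. Pozzetta, *Quantitative isoperimetric inequalities in capillarity problems and cones in strong and barycentric forms*, arXiv:2507.07686.

[CRS] X. Cabré, X. Ros-Oton, J. Serra, *Sharp isoperimetric inequalities via the ABP method*, J. Eur. Math. Soc. 18 (2016), 2971–2998.

[DM] K. DeMason, *A strong form of the quantitative Wulff inequality for crystalline norms*, arXiv:2402.06813.

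[DPV] S. Dipierro, G. Poggesi, E. Valdinoci, *Radial symmetry of solutions to anisotropic and weighted diffusion equations with discontinuous nonlinearities*, arXiv:2105.02424.

[FI] A. Figalli, E. Indrei, *A sharp stability result for the relative isoperimetric inequality inside convex cones*, J. Geom. Anal. 23 (2013); arXiv:1210.3113.

[FJ] N. Fusco, V. Julin, *A strong form of the quantitative isoperimetric inequality*, Calc. Var. Partial Differential Equations 50 (2014); arXiv:1111.4866.

[FMP] A. Figalli, F. Maggi, A. Pratelli, *A mass transportation approach to quantitative isoperimetric inequalities*, Invent. Math. 182 (2010), 167–211.

[M] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[Mc1] R. McCann, *Existence and uniqueness of monotone measure-preserving maps*, Duke Math. J. 80 (1995).

[Mc2] R. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).

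[N] R. Neumayer, *A strong form of the quantitative Wulff inequality*, SIAM J. Math. Anal. 48 (2016); arXiv:1503.06705.
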